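\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title{Singular gluing matrices, punctured JSJ tori,\\ and tautological extensions of Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A norm curve in the $SL_2(\C)$ character variety of a hyperbolic knot carries a canonical quaternion algebra, studied by Chinburg-Reid-Stover \cite{CRS}. A theorem of Wang \cite{W1} states that, under three hypotheses, genus one Seifert surfaces capping off to the JSJ tori of the 0-surgery are detected by an ideal point of a norm curve, and that the algebra extends tautologically over this point. We give a short proof. Representations of the complementary regions are glued by diagonal matrices that are allowed to become singular. The ideal point then comes from an ordinary point of an explicit affine set, and a count of equations gives a curve through it. The proof also shows that two of the three hypotheses can be dropped.
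\end{abstract}

\section{Introduction}

The holonomy of a hyperbolic knot complement $M$ spans a quaternion algebra over its trace field (see \cite{MR}). Letting the representation move along a curve $C$ in the character variety $X(M)$ gives a quaternion algebra $A_{k(C)}$ over the function field of $C$. Chinburg-Reid-Stover \cite{CRS} obtained arithmetic invariants of $M$ by determining the points of the smooth projective model $\tilde C$ over which $A_{k(C)}$ extends to an \emph{Azumaya algebra}.

\medskip

At an irreducible character, an extension is spanned by the images of four group elements. At an ideal point, the extension in \cite{CRS} comes from a tame symbol calculation and is not explicit. Wang \cite{W1} called extensions of the first kind \emph{tautological}, and gave the following topological criterion for one to exist at an ideal point. The terms are defined in Section \ref{sec:background}.

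\begin{theorem}[Wang \cite{W1}]\label{thm:main}
Let $M$ be the complement of a hyperbolic knot $K \subset S^3$, and let $T_1, \dots, T_n \subset M$ be a system of disjoint, non-parallel, once-punctured JSJ tori of slope $0$. Assume that:
\begin{enumerate}
	\item[(H1)] every component of $X(M)$ that contains an irreducible character is a norm curve;
	\item[(H2)] no JSJ piece of $M(0)$ is Seifert fibered over the annulus;
	\item[(H3)] no JSJ torus of $M(0)$ has hyperbolic pieces on both of its sides.
\end{enumerate}
Then there are a norm curve $C \subset X(M)$ and an ideal point $x \in \tilde C$ such that $x$ detects $\bigcup_i T_i$ and $A_{k(C)}$ tautologically extends over $x$.
\end{theorem}

We read (H2) in its weakest sense: it excludes only the annulus without cone points, that is, the piece $T^2 \times I$.

\medskip

The purpose of this paper is to give a simpler proof. The argument in \cite{W1} follows the work of Paoluzzi-Porti \cite{PP} on Conway spheres. It matches \emph{characters} of the complementary regions, finds a matching tuple that comes from no representation of $\pi_1(M)$, and argues that nearby tuples do. This involves showing that the Seifert pieces are cable spaces, a case analysis of lifts to $SL_2(\C)$, and a detection criterion of Tillmann. More recently, for a single Seifert surface with handlebody complement, Wang \cite{W3} used twisted cohomology to construct a smooth branch of matching characters, and showed that the matrix which glues them becomes singular in the limit.

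\medskip

We instead take the gluing matrices as unknowns and solve
\[
	\sigma_i(\gamma)\begin{pmatrix}1&0\\0&t_i^2\end{pmatrix} = \begin{pmatrix}1&0\\0&t_i^2\end{pmatrix}\sigma_{i+1}(\gamma), \qquad \gamma \in \pi_1(T_i),
\]
where $\sigma_i$ and $\sigma_{i+1}$ are representations of the regions on the two sides of $T_i$. The JSJ pieces provide a solution with all $t_i = 0$. Two calculations with $2 \times 2$ matrices show that it lies on a curve of solutions along which no $t_i$ vanishes identically. This gives a family of representations of $\pi_1(M)$ in which the required poles can be read off. No twisted cohomology or smoothness is needed, Seifert pieces with any number of singular fibers are treated together, and the lifts are handled by one exact sequence. The explicit family also yields a stronger statement.

\begin{corollary}\label{cor:general}
Theorem \ref{thm:main} holds without (H1) and (H3). If $K$ is not the figure-eight knot, it holds without any of the three hypotheses.
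\end{corollary}

Several ideas used here are not new. Taking holonomies of the pieces as limiting data is due to \cite{PP} and \cite{W1}, and using the longitude to save one equation is from \cite{W1}. The independence of the two cusp translations and the distinctness of the two cusp points (Lemma \ref{lma:model}) are recorded in \cite{W3} for $n = 1$. A restatement of the theorem in \cite{W2} already omits (H3), while assuming that $X(M(0))$ is finite. Matrices degenerating to rank one also underlie the compactifications of character varieties in \cite{Manon} and \cite{BLR}. The contribution of this paper is the system of equations above and its analysis in Section \ref{sec:proof}.

\subsection{Outline of the paper}

Section \ref{sec:background} fixes definitions and states the standard results that we quote. Section \ref{sec:lemmas} proves criteria for extension and detection and constructs the limiting representations. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Corollary \ref{cor:general} in Section \ref{sec:consequences}.

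\section{Background}\label{sec:background}

Throughout, $M$ is the compact knot exterior, $[g,h] = ghg^{-1}h^{-1}$, and ``near'' refers to the Euclidean topology. We write
\[
	U(w) = \begin{pmatrix}1&w\\0&1\end{pmatrix}, \qquad L(w) = \begin{pmatrix}1&0\\w&1\end{pmatrix}.
\]

\subsection{Character varieties and Culler-Shalen theory}

Let $C \subset X(M)$ be an irreducible curve with smooth projective model $\tilde C$. Each $g \in \pi_1(M)$ has a trace function $I_g$ on $\tilde C$, and $x \in \tilde C$ is an \emph{ideal point} if some $I_g$ has a pole at $x$. A curve of representations lying over $C$, with function field $F$, gives the \emph{tautological representation} $P_C: \pi_1(M) \to SL_2(F)$. A valuation of $F$ lying over $x$ then gives an action of $\pi_1(M)$, without inversions, on the Bass-Serre tree $\mathcal T_x$ of $SL_2(F)$. We need one fact about this action.

\begin{theorem}[{\cite[Theorem 2.2.1]{CS}, \cite[I.6.5]{Serre}}]\label{thm:tree}
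A finitely generated subgroup of $\pi_1(M)$ fixes a vertex of $\mathcal T_x$ if and only if $I_g$ is regular at $x$ for every $g$ in the subgroup.
\end{theorem}

\begin{definition}
An essential surface $S \subset M$ is \emph{detected} by $x$ if there is an equivariant map from the universal cover of $M$ to $\mathcal T_x$ for which the preimage of the edge midpoints covers a surface made of one or more parallel copies of each component of $S$.
\end{definition}

Parallel copies have to be allowed (compare \cite{Til}). Indeed, $SL_2(F)$ preserves the 2-coloring of the vertices of $\mathcal T_x$, so a dual surface is always null-homologous mod 2, and a single Seifert surface is not.

\subsection{Azumaya algebras}

\begin{definition}
A \emph{norm curve} is a one-dimensional component of $X(M)$ on which $I_g$ is nonconstant for every nontrivial $g \in \pi_1(\partial M)$.
\end{definition}

Suppose that $C$ contains an irreducible character and is defined over $k \subset \C$. The $k(C)$-span of $P_C(\pi_1(M))$ is a quaternion algebra over $k(C)$, denoted $A_{k(C)}$ \cite{CRS}. Let $\mathcal O_x \subset k(C)$ be the local ring at $x$. An $\mathcal O_x$-algebra is \emph{Azumaya} if it is free of finite rank and its reduction modulo the maximal ideal is central simple.

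\begin{definition}[\cite{W1}]
The algebra $A_{k(C)}$ \emph{tautologically extends over $x$} if, for some $g, h \in \pi_1(M)$, the $\mathcal O_x$-span of $1, P_C(g), P_C(h), P_C(gh)$ is an Azumaya algebra over $\mathcal O_x$.
\end{definition}

\subsection{Toroidal Dehn fillings and JSJ decompositions}\label{sec:jsj}

\begin{definition}
Disjoint essential genus one Seifert surfaces $T_1, \dots, T_n$ form a \emph{system of once-punctured JSJ tori of slope $0$} if the capped-off surfaces $\widehat T_1, \dots, \widehat T_n$ are the JSJ tori of $M(0)$.
\end{definition}

Each JSJ piece is Seifert fibered or has finite-volume hyperbolic interior. If a JSJ torus has Seifert pieces on both sides, the two fiber slopes on it are different \cite[Chapter 1]{AFW}. For the hyperbolic pieces we use local rigidity.

\begin{theorem}[{\cite{Garland}; see also \cite[Appendix B]{BP}}]\label{thm:rigid}
Let $N$ be an orientable finite-volume hyperbolic 3-manifold. If a representation $\pi_1(N) \to PSL_2(\C)$ is sufficiently near the holonomy and sends every peripheral element to an element of trace $\pm 2$, then it is conjugate to the holonomy.
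\end{theorem}

Choose a meridian $\mu \subset \partial M$ crossing each $\partial T_i$ once, and number the $T_i$ in the order in which $\mu$ meets them, with indices mod $n$. The graph dual to $\bigcup T_i$ has first Betti number at most $b_1(M) = 1$, and $\mu$ runs over each of its edges once, so it is a circle. Hence cutting along the $T_i$ gives regions $H_1, \dots, H_n$, where $\partial H_i$ is a genus two surface formed by $T_{i-1}$, $T_i$ and an annulus in $\partial M$. Attaching a 2-handle to $H_i$ along this annulus gives a JSJ piece $N_i$ with two boundary tori.

\medskip

Put all base points on $\mu$, with that of $M$ in $H_1$, and use arcs of $\mu$ as base paths. Let $\Gamma_i = \pi_1(H_i)$. An element $\gamma \in \pi_1(T_i)$ has images
\[
	\gamma^+ \in \Gamma_i, \qquad \gamma^- \in \Gamma_{i+1}.
\]
The longitude gives an element $\lambda$ of each of these groups, with $\lambda^\pm = \lambda$, and $\pi_1(N_i) = \Gamma_i/\langle\langle \lambda \rangle\rangle$. The group $\pi_1(T_i)$ has a free basis $a_i, b_i$ with $[a_i, b_i] = \lambda$. By van Kampen's theorem, $\pi_1(M)$ is obtained from the free product of the $\Gamma_i$ and $\langle \mu \rangle$ by imposing
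\begin{equation}\label{eq:presentation}
	\gamma^+ = \gamma^- \quad (\gamma \in \pi_1(T_i),\ i < n), \qquad\qquad \gamma^+ = \mu\gamma^-\mu^{-1} \quad (\gamma \in \pi_1(T_n)).
\end{equation}
Let $G_1, \dots, G_n$ be the images of $\Gamma_1, \dots, \Gamma_n$ in $\pi_1(M)$, and let $G_{n+1} = \mu G_1\mu^{-1}$.

\subsection{Outline of the proof}

\begin{enumerate}
	\item Give each $N_i$ a representation that is upper unipotent on one boundary torus, lower unipotent on the other, and rigid subject to these conditions. (Lemmas \ref{lma:model} and \ref{lma:signs})
	\item View these as one solution of $7n$ equations on a space of dimension at least $7n$. One equation is redundant, so there is a curve of solutions. (Lemma \ref{lma:curve})
	\item Use rigidity to show that the gluing matrices are invertible at all other nearby solutions. (Lemma \ref{lma:invertible})
	\item Glue, and compute traces to obtain detection and extension. (Lemmas \ref{lma:azumaya} and \ref{lma:detect})
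\end{enumerate}

\section{Prerequisite lemmas}\label{sec:lemmas}

\subsection{Tautological extension and detection}

The two criteria below are essentially known; see \cite[Proposition 4.1]{CRS} and \cite{W1} for the first and \cite{Til} for the second. We include the proofs.

\begin{lemma}\label{lma:azumaya}
If $I_g, I_h, I_{gh}$ are regular at $x$ and $I_{[g,h]}(x) \neq 2$, then $A_{k(C)}$ tautologically extends over $x$.
\end{lemma}

\begin{proof}
Put $\alpha = P_C(g)$ and $\beta = P_C(h)$. The Cayley-Hamilton identities
\[
	\alpha^2 = I_g\alpha - 1, \qquad \beta^2 = I_h\beta - 1, \qquad \alpha\beta + \beta\alpha = I_h\alpha + I_g\beta + I_{gh} - I_gI_h
\]
show that the $\mathcal O_x$-span $\mathcal A$ of $1, \alpha, \beta, \alpha\beta$ is a ring, with structure constants that are universal polynomials in $I_g, I_h, I_{gh}$. Since $\tr[\alpha,\beta] \neq 2$, these four matrices are linearly independent \cite[Section 1.2]{MR}, so $\mathcal A$ is free of rank four and spans $A_{k(C)}$. Choose $\alpha_0, \beta_0 \in SL_2(\C)$ such that $\alpha_0, \beta_0, \alpha_0\beta_0$ have traces $I_g(x), I_h(x), I_{gh}(x)$. Then $\tr[\alpha_0, \beta_0] \neq 2$, so $1, \alpha_0, \beta_0, \alpha_0\beta_0$ is a basis of $M_2(\C)$. It has the same multiplication table as the reduction of $\mathcal A$. Thus the reduction becomes $M_2(\C)$ after extending scalars, and is central simple.
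\end{proof}

\begin{lemma}\label{lma:detect}
Suppose that for each $1 \le i \le n$, the function $I_g$ is regular at $x$ for all $g \in G_i$, while $I_{gg'}$ has a pole at $x$ for some $g \in G_i$ and $g' \in G_{i+1}$. Then $x$ detects $\bigcup T_i$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:tree}, each $G_i$ with $i \le n$ fixes a vertex $w_i$ of $\mathcal T_x$, and $G_{n+1}$ fixes $w_{n+1} = \mu w_1$. Moreover $w_i \neq w_{i+1}$, since $gg'$ fixes no vertex. Remove product neighborhoods of the lifts of the $T_i$ from the universal cover of $M$. Send the remaining region with stabilizer $G_i$ to $w_i$, and extend equivariantly to all regions. Map each product neighborhood, through its interval factor, linearly onto the geodesic joining the images of its two sides. The preimage of the edge midpoints then covers $d(w_i, w_{i+1}) \geq 1$ parallel copies of each $T_i$.
\end{proof}

\subsection{Representations of the JSJ pieces}

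\begin{lemma}\label{lma:model}
Assume (H2) and (H3). There are representations $\bar\rho_i: \pi_1(N_i) \to PSL_2(\C)$ with the following properties.
\begin{enumerate}
	\item[(a)] For $\gamma \in \pi_1(T_i)$ we have $\bar\rho_i(\gamma^+) = \pm U(u_i(\gamma))$ and $\bar\rho_{i+1}(\gamma^-) = \pm L(v_i(\gamma))$, where $u_i, v_i: \pi_1(T_i) \to \C$ are linearly independent homomorphisms.
	\item[(b)] If $\sigma: \pi_1(N_i) \to PSL_2(\C)$ is sufficiently near $\bar\rho_i$, and sends every $\gamma^+$ into $\pm U(\C)$ and every $\gamma^-$ into $\pm L(\C)$, then $\sigma$ is conjugate to $\bar\rho_i$ by a diagonal matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N_i$ is hyperbolic, let $\bar\rho_i$ be its holonomy.

\medskip

Suppose that $N_i$ is Seifert fibered. A loop in $N_i$ misses $\widehat T_i$, so it is null-homologous in $M(0)$ and meets every closed surface an even number of times. If the base surface were not planar, it would contain two simple closed curves crossing once, and a lift of one would cross the vertical surface over the other once. So the base is an annulus, with cone points of orders $p_1, \dots, p_r \geq 2$, and $r \geq 1$ by (H2). The regular fiber $f$ is therefore central, and
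\[
	\pi_1(N_i)/\langle f \rangle = \langle c, c', q_1, \dots, q_r \mid q_1^{p_1} = \dots = q_r^{p_r} = cc'q_1 \cdots q_r = 1 \rangle,
\]
where $c, c'$ are the boundary curves. Killing $q_2, \dots, q_r$ leaves $\langle c, c' \mid (cc')^{p_1} \rangle$, the group of the hyperbolic sphere with two cusps and one cone point. Let $\bar\rho_i$ be the resulting Fuchsian representation.

\medskip

In both cases the image of $\bar\rho_i$ is discrete, and the two boundary tori correspond to different cusps of the quotient. The two peripheral subgroups thus have different parabolic fixed points, whatever the base paths. Conjugating these points to $\infty$ and $0$ gives the formulas in (a), with $u_i$ and $v_i$ nonzero. On $\pi_1(\widehat T_i)$, each of $u_i, v_i$ is injective if its piece is hyperbolic, and has kernel generated by the fiber if its piece is Seifert fibered. By (H3) and the fact that fibers do not match, the two kernels differ. Hence $u_i$ and $v_i$ are not proportional.

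\medskip

For (b), it is enough to show that $\sigma$ is conjugate to $\bar\rho_i$, because a conjugating matrix must fix $\infty$ and $0$. In the hyperbolic case this is Theorem \ref{thm:rigid}. In the Seifert case, $f$ lies in both peripheral subgroups, so $\sigma(f)$ is both upper and lower unipotent, hence trivial. Then $\sigma(q_j)^{p_j} = 1$, so by continuity of traces $\sigma(q_j)$ is conjugate to $\bar\rho_i(q_j)$. In particular $\sigma$ kills $q_2, \dots, q_r$ and is determined by $\sigma(c)$ and $\sigma(c')$. Lift this pair to $SL_2(\C)$, near a fixed lift of $(\bar\rho_i(c), \bar\rho_i(c'))$. The traces of $c$, $c'$ and $cc'$ lie in a finite set, so they agree for the two pairs. These three traces determine an irreducible pair up to conjugacy.
\end{proof}

\subsection{$SL_2(\C)$-compatibility}

\begin{lemma}\label{lma:signs}
The $\bar\rho_i$ lift to irreducible representations $\rho_i: \Gamma_i \to SL_2(\C)$ such that
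\begin{equation}\label{eq:model}
	\rho_i(\gamma^+) = \epsilon_i(\gamma)\,U(u_i(\gamma)), \qquad \rho_{i+1}(\gamma^-) = \epsilon_i(\gamma)\,L(v_i(\gamma)) \qquad (\gamma \in \pi_1(T_i))
\end{equation}
with the same $\epsilon_i: \pi_1(T_i) \to \{\pm 1\}$ in both formulas.
\end{lemma}

\begin{proof}
With $\Z/2$ coefficients, the Mayer-Vietoris sequence contains
\[
	\bigoplus H^1(H_i) \to \bigoplus H^1(T_i) \to H^2(M) \to \bigoplus H^2(H_i) \to \bigoplus H^2(T_i),
\]
and $H^2(M) = H^2(T_i) = 0$. Thus $H^2(H_i) = 0$, so lifts exist. The discrepancies between the signs on the two sides of the $T_i$ form an element of $\bigoplus H^1(T_i)$. The first map is onto, so twisting the lifts by a suitable element of $\bigoplus H^1(H_i)$ removes them. Finally, $\rho_i$ is irreducible because its image contains parabolics with different fixed points.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

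We may assume that $u_i(a_i) \neq 0$ for all $i$: otherwise replace $a_i$ by $a_ib_i$, which does not change $[a_i, b_i]$. Let
\[
	R = \prod_{i=1}^n \Hom(\Gamma_i, SL_2(\C)) \times \C^n.
\]
For a point $z = (\sigma_1, \dots, \sigma_n, t_1, \dots, t_n) \in R$, put $D_i = \diag(1, t_i^2)$ and $t = t_1 \cdots t_n$. Let $Z \subset R$ be the algebraic set defined, for all $i \in \Z/n$, by
\begin{align}
	\sigma_i(\gamma^+)\,D_i &= D_i\,\sigma_{i+1}(\gamma^-) \qquad (\gamma \in \pi_1(T_i)), \label{eq:glue}\\
	\sigma_i(a_i^+)_{12} &= \rho_i(a_i^+)_{12}. \label{eq:normal}
\end{align}
Equation \eqref{eq:normal} serves only to remove the freedom of conjugating $\sigma_i$ by diagonal matrices. By \eqref{eq:model}, $Z$ contains the point $z_0 = (\rho_1, \dots, \rho_n, 0, \dots, 0)$.

\medskip

The pairs $(P, Q) \in SL_2(\C)^2$ with $PD_i = D_iQ$ form a group, even when $t_i = 0$. So \eqref{eq:glue} need only be imposed for $\gamma = a_i, b_i$. When $P_{11} \neq 0$, the equation $PD_i = D_iQ$ is equivalent to
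\begin{equation}\label{eq:scalar}
	P_{11} = Q_{11}, \qquad Q_{12} = t_i^2P_{12}, \qquad P_{21} = t_i^2Q_{21},
\end{equation}
because these equations and $\det P = \det Q$ force $P_{22} = Q_{22}$. Hence, near $z_0$, the set $Z$ is defined by $6n + n$ scalar equations.

\begin{lemma}\label{lma:curve}
$Z$ contains an irreducible curve through $z_0$.
\end{lemma}

\begin{proof}
Since $H_i$ has nonempty boundary and $\chi(H_i) = -1$, the group $\Gamma_i$ has a presentation with $m$ generators and $m - 2$ relations for some $m$. So $\Hom(\Gamma_i, SL_2(\C))$ has dimension at least $3m - 3(m-2) = 6$ at every point, and $R$ has dimension at least $7n$ at $z_0$. It therefore suffices to show that one of the $7n$ equations follows from the others near $z_0$.

\medskip

Let $z$ be near $z_0$ and satisfy all of the equations except possibly the last one in \eqref{eq:scalar} for $\gamma = b_n$. Write
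\[
	A = \sigma_n(a_n^+), \qquad B = \sigma_n(b_n^+), \qquad A' = \sigma_1(a_n^-), \qquad B' = \sigma_1(b_n^-).
\]
For $i < n$, the $(1,1)$ entry of \eqref{eq:glue} with $\gamma = \lambda$ says that $\sigma_i(\lambda)_{11} = \sigma_{i+1}(\lambda)_{11}$. Thus $\sigma_n(\lambda)_{11} = \sigma_1(\lambda)_{11}$, that is,
\[
	[A, B]_{11} = [A', B']_{11}.
\]
We must show that $B$ equals
\[
	B^* = \begin{pmatrix} B_{11} & B_{12} \\ t_n^2B'_{21} & B'_{22} \end{pmatrix}.
\]
The two remaining equations for $b_n$ give $\det B^* = 1$ and $B^*D_n = D_nB'$. As $AD_n = D_nA'$, we get $[A, B^*]D_n = D_n[A', B']$, and so
\[
	[A, B^*]_{11} = [A', B']_{11} = [A, B]_{11}.
\]
Since $B$ and $B^*$ have the same first row, $B = L(s)B^*$ for some $s$, and $s \to 0$ as $z \to z_0$. Now
\[
	[A, L(w)B^*]_{11} = c_0 + c_1w + c_2w^2
\]
is a polynomial in $w$ whose coefficients depend continuously on $z$. At $z_0$, the matrix $B^*$ commutes with $A = \pm U(u)$, where $u = u_n(a_n) \neq 0$, and the polynomial is
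\[
	[U(u), L(w)]_{11} = 1 + uw + u^2w^2.
\]
So $c_1$ is near $u$. The polynomial takes the same value at $s$ and at $0$, so $s(c_1 + c_2s) = 0$. As $s$ is small, $s = 0$.
\end{proof}

\begin{remark}
This is where matrix entries work better than traces. The corresponding step in \cite{W1} matches the trace of the commutator, which leaves a quadratic equation for the last trace coordinate. Its two branches cross at the limiting character, and only one of them describes the gluing. The entry $[A,B]_{11}$ has nonzero derivative at $z_0$, so no such choice arises here.
\end{remark}

\begin{lemma}\label{lma:invertible}
If $z \in Z$ is near $z_0$ and $z \neq z_0$, then $t \neq 0$ and $\sigma_1(\lambda) = \diag(\ell, \ell^{-1})$ with $\ell \neq 1$.
\end{lemma}

\begin{proof}
Let $z \in Z$ be near $z_0$. Applying \eqref{eq:glue} with $\gamma = \lambda$ once around the circle shows that each $\sigma_i(\lambda)$ commutes with $D_1 \cdots D_n = \diag(1, t^2)$. As $t^2 \neq 1$, each $\sigma_i(\lambda)$ is diagonal. Their $(1,1)$ entries agree, so they all equal one matrix $\diag(\ell, \ell^{-1})$. If some $t_j = 0$, then $\sigma_j(a_j^+)$ and $\sigma_j(b_j^+)$ are upper triangular by \eqref{eq:scalar}, and their commutator has $\ell = 1$. So it is enough to show that $\ell = 1$ implies $z = z_0$.

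\medskip

Suppose that $\ell = 1$, so that each $\sigma_i$ factors through $\pi_1(N_i)$. Fix $i$. Let $A, B$ be the images of $a_i^+, b_i^+$ under $\sigma_i$, and let $A', B'$ be the images of $a_i^-, b_i^-$ under $\sigma_{i+1}$. Consider the vectors
\[
	\mathbf u = (A_{12}, B_{12}), \qquad \mathbf v = (A'_{21}, B'_{21}), \qquad \mathbf d = (A_{11} - A_{22},\ B_{11} - B_{22}).
\]
By \eqref{eq:scalar}, and since $A', B'$ have the same diagonals as $A, B$,
\[
	(AB - BA)_{11} = t_i^2\det(\mathbf u, \mathbf v), \qquad (AB - BA)_{12} = \det(\mathbf d, \mathbf u), \qquad (A'B' - B'A')_{21} = \det(\mathbf v, \mathbf d).
\]
All three vanish, because both pairs commute. But $\det(\mathbf u, \mathbf v) \neq 0$ near $z_0$, since $u_i$ and $v_i$ are independent. Therefore $t_i = 0$ and $\mathbf d = 0$, which means that $A, B \in \pm U(\C)$ and $A', B' \in \pm L(\C)$.

\medskip

This holds for every $i$. By Lemma \ref{lma:model}(b), $\sigma_i$ and $\rho_i$ are conjugate in $PSL_2(\C)$ by a diagonal matrix, and \eqref{eq:normal} makes this conjugation trivial. Two nearby lifts of one representation are equal, so $\sigma_i = \rho_i$ and $z = z_0$.
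\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y \subset Z$ be an irreducible curve through $z_0$, and let $y$ be a point over $z_0$ in its smooth projective model $\tilde Y$. The $t_i$ and the entries of the $\sigma_i$ are regular at $y$. Each $t_i$ vanishes at $y$, and by Lemma \ref{lma:invertible} it does not vanish identically. For $1 \le i \le n+1$, put
\[
	E_i = \diag\big((t_1 \cdots t_{i-1})^{-1},\ t_1 \cdots t_{i-1}\big),
\]
so that $E_1 = I$ and $E_{i+1} = t_i^{-1}E_iD_i$. By \eqref{eq:glue}, the formulas
\begin{equation}\label{eq:family}
	\rho|_{G_i} = E_i\sigma_iE_i^{-1} \quad (1 \le i \le n), \qquad \rho(\mu) = E_{n+1} = \diag(t^{-1}, t)
\end{equation}
respect the relations \eqref{eq:presentation}. They therefore define a representation $\rho: \pi_1(M) \to SL_2(\C(Y))$.

\medskip

The function $\tr\rho(\mu) = t + t^{-1}$ has a pole at $y$. So the characters of $\rho$ sweep out a dense subset of a curve $C \subset X(M)$, and the induced map $\tilde Y \to \tilde C$ sends $y$ to an ideal point $x$. Since $\rho_1$ is irreducible, $C$ contains irreducible characters. By (H1), a component of $X(M)$ containing $C$ is a norm curve, and hence equals $C$.

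\medskip

For $g \in G_i$, the function $I_g = \tr\sigma_i(g)$ is regular at $x$, with value $\tr\rho_i(g)$. Now take $g \in G_i$ and $g' \in G_{i+1}$, and let $P = \sigma_i(g)$ and $Q = \sigma_{i+1}(g')$. (For $i = n$, identify $G_{n+1}$ with $\Gamma_1$ by conjugation by $\mu$.) Then
\[
	I_{gg'} = \tr(PD_iQD_i^{-1}) = P_{11}Q_{11} + P_{22}Q_{22} + t_i^2P_{12}Q_{21} + t_i^{-2}P_{21}Q_{12}.
\]
As $\rho_i$ and $\rho_{i+1}$ are irreducible, we can choose $g$ and $g'$ with $P_{21}Q_{12} \neq 0$ at $y$. Then $I_{gg'}$ has a pole at $x$. By Lemma \ref{lma:detect}, $x$ detects $\bigcup T_i$.

\medskip

Finally, by \eqref{eq:model} there are $g, h \in G_1$ with $\rho_1(g) = \pm U(u)$, $\rho_1(h) = \pm L(v)$ and $uv \neq 0$. The functions $I_g, I_h, I_{gh}$ are regular at $x$, and $I_{[g,h]}(x) = 2 + u^2v^2 \neq 2$. By Lemma \ref{lma:azumaya}, $A_{k(C)}$ tautologically extends over $x$.
\end{proof}

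\section{Consequences, examples, and a question}\label{sec:consequences}

\subsection{Removing the hypotheses}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Hypothesis (H3) was used only for the independence of $u_i$ and $v_i$. To remove it we argue as in \cite{W3}. Orient $M(0)$, and choose the holonomies of the hyperbolic pieces compatibly with this orientation. If both sides of $\widehat T_i$ are hyperbolic, then $u_i$ and $-v_i$ are the translations of the two cusps when each is placed at $\infty$. They extend to real linear isomorphisms $H_1(\widehat T_i; \mathbb R) \to \C$. These induce opposite orientations, because the two pieces induce opposite orientations on $\widehat T_i$. So they are not complex multiples of each other.

\medskip

Hypothesis (H1) was used only to see that $C$ is a norm curve. We have
\[
	I_{\mu^p\lambda^q} = t^{-p}\ell^q + t^p\ell^{-q}.
\]
This has a pole at $x$ if $p \neq 0$. It is nonconstant if $p = 0$ and $q \neq 0$, because $\ell(z_0) = 1$ and $\ell$ is nonconstant by Lemma \ref{lma:invertible}. It remains to show that $C$ is a component of $X(M)$.

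\medskip

By Lemma \ref{lma:invertible}, $z_0$ is isolated in $Z \cap \{t_1 = 0\}$. So $Z$ has dimension one at $z_0$, and $Y$ is a component of $Z$. Choose $z \in Y \setminus \{z_0\}$ near $z_0$ and on no other component, and let $\rho_z$ be the value of \eqref{eq:family} at $z$. Let $\rho'$ be a representation of $\pi_1(M)$ near $\rho_z$. Since $\rho_z(\mu)$ has distinct eigenvalues, a small conjugation makes $\rho'(\mu)$ diagonal and makes $\rho'|_{G_1}$ satisfy \eqref{eq:normal}. Put $E'_1 = I$ and $E'_{n+1} = \rho'(\mu)$. For $1 < i \le n$, choose a diagonal $E'_i \in SL_2(\C)$ near $E_i(z)$ such that $(E'_i)^{-1}\rho'|_{G_i}E'_i$ satisfies \eqref{eq:normal}. These representations, with the $t'_i$ defined by $E'_{i+1} = E'_i\diag(1/t'_i, t'_i)$, form a point $z' \in Z$ near $z$. Thus $z' \in Y$ and $\rho' = \rho_{z'}$, so the character of $\rho'$ lies on $C$. Near the irreducible representation $\rho_z$, the map to $X(M)$ is a principal $PSL_2(\C)$-bundle, hence open. So $C$ contains a nonempty open subset of $X(M)$ and is a component.

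\medskip

Finally, if (H2) fails, then some JSJ piece is $T^2 \times I$, so $M(0)$ is a torus bundle. By Gabai \cite{Gabai}, $K$ is then a fibered knot of genus one, and the only hyperbolic one is the figure-eight knot.
\end{proof}

\subsection{Two-bridge and pretzel knots}

For the nonfibered genus one two-bridge knots treated in \cite{W1}, checking (H1) relies on earlier computations of their character varieties. Corollary \ref{cor:general} needs only the JSJ decomposition of $M(0)$.

\medskip

The corollary also applies to the $(-3, 3, 2m+1)$-pretzel knots with $m \geq 1$, where a capped-off Seifert surface is the only JSJ torus of $M(0)$ (see \cite[Section 1]{W3}). Detection of this surface was proved in \cite{W3}. Corollary \ref{cor:general} gives a detecting ideal point that lies on a norm curve and over which $A_{k(C)}$ tautologically extends.

\medskip

The construction is local, and it does not identify the norm curve that it produces.

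\begin{question}
When is the curve $C$ of Section \ref{sec:proof} a canonical component of $X(M)$?
\end{question}

\end{document}
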